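\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\title{A short proof of indecomposability for higher Chow cycles on Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\theoremstyle{remark}
\newtheorem*{conv}{Conventions}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\spe}{\operatorname{sp}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\addtocounter{section}{-1}

\begin{abstract}
We give a short proof of the theorems of Collino and Fakhruddin on
indecomposable higher Chow cycles on hyperelliptic Jacobians and on the
$4$-configuration. Both are reduced to the positivity of one explicit
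integrand. The same argument shows that $CH^g_{\ind}(J(C),1)_{\QQ}$ is
uncountable for a generic curve of any genus $g\geq 3$.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a simpler proof of the main results of Collino and
Fakhruddin \cite{CF} on the first higher Chow groups of the Jacobian $J$ of
a curve $C$ of genus $g\geq 3$.

An element of $CH^k(J,1)$ is decomposable if it comes from
$CH^{k-1}(J)\otimes\CC^*$, and $CH^k_{\ind}(J,1)$ denotes the quotient by
such elements. With rational coefficients this quotient is a sum of
eigenspaces $CH^k_{\ind}(J,1)_s$ for the multiplication maps of $J$. For
hyperelliptic $C$, Collino \cite{Co1} found a natural cycle
$K\in CH^g(J,1)$. By \cite[Theorem 1.2]{CF}, if $C$ is generic hyperelliptic
then $K$ stays indecomposable after Pontryagin multiplication by up to $g-2$
generic differences of points of $C$, and $CH^k_{\ind}(J,1)_s$ is
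uncountable for $3\leq s\leq k\leq g$. The principal result for
non-hyperelliptic curves is \cite[Theorem 3.1]{CF}. It concerns the
$4$-configuration, a cycle introduced in \cite{Co2} and attached to a divisor
$a_1+a_2-b_1-b_2$ of order two. The generic $4$-configuration is
indecomposable, and on its Jacobian $CH^k_{\ind}(J,1)_s$ is uncountable for
$4\leq s\leq k\leq g$. We prove both statements in full, as Theorems
\ref{thm:hyp} and \ref{thm:four}.

We keep the plan of \cite{CF}, which is to treat hyperelliptic curves by the
real regulator and then to specialize. The first simplification is Lemma
\ref{lem:pos}: for a suitable test form, the regulator of $K$ is the
integral of a non-negative function. This holds on every hyperelliptic
curve, and it replaces a computation on elliptic and bielliptic curves
followed by an induction over double covers. The second is that the test
forms are eigenvectors for the multiplication maps, so they detect each
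eigenspace directly. We need no Fourier transform, no vanishing theorem for
eigenspaces, and no information on the components of $K$. We also do not
invoke the general criterion of Lewis \cite{Le}. Proposition \ref{prop:key}
is proved by pairing one equation of chains with one differential form. The
idea behind it is nevertheless Lewis', in the tradition of Bloch and Srinivas
\cite{BS}, and the shape of the form is taken from \cite{Co2} and
\cite[Lemma 1.3]{CF}. For related results on exterior products see \cite{RS}
and \cite{KL}.

That decomposability is preserved by specialization is shown in
\cite[\S 2]{CF} by means of $G$-theory, a glued family and test curves. Here
it follows from the identity $\{u,u\}=\{u,-1\}$, applied to the standard
specialization map of Milnor $K$-theory \cite{Ro}. (Specialization maps for
all higher Chow groups are discussed in \cite{dA}.) The degeneration of the
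$4$-configuration comes from a dimension count. The irreducibility of its
parameter space, obtained in \cite{CF} by separating cases, is reduced to the
classical statement for triple covers.

Finally, \cite{CF} proves that $CH^g_{\ind}(J,1)$ is uncountable for the
generic curve of genus $3$ or $4$, and reports a computer verification which
reaches genus $12$. In the last section, which is not needed for the two
theorems above, we use Newton's identities to obtain this for every
$g\geq 3$ (Theorem \ref{thm:all}). We know of no earlier proof for $g>12$.

\begin{conv}
Chow groups have rational coefficients; this only strengthens assertions of
indecomposability. A \emph{field of definition} is always a countable
algebraically closed subfield $F\subset\CC$. A complex point of an
irreducible $F$-variety is \emph{generic over} $F$ if it lies on none of the
countably many proper $F$-subvarieties. When no field is named, $F=\Qbar$.

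We write $[x]$ for the zero cycle of a point $x\in J$ and $*$ for the
Pontryagin product, so that $Z*[x]$ is the translate of $Z$ by $x$.
Push-forward under multiplication by $n$ is written $n_*$.
\end{conv}

\section{The real regulator and Pontryagin products in the hyperelliptic case}
\label{sec:hyp}

\subsection{Preliminaries}

Let $X$ be a smooth variety of dimension $d$ over a field. An
\emph{$r$-chain} on $X$ is a rational combination of terms $W\otimes f$,
multiplicative in $f$, where $W\subset X$ is a subvariety of dimension $r$
and $f$ is a non-zero rational function on $W$. The boundary of $W\otimes f$
is $\dv(f)$, and a chain without boundary is a \emph{cycle}. The group
$CH^{d-r+1}(X,1)$ consists of these cycles modulo the tame symbols of pairs
of functions on subvarieties of dimension $r+1$. For projective $X$, the
decomposable classes are those represented by chains whose functions are
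constants. Proper maps act on chains by taking norms, compatibly with
boundaries.

For $X$ projective over $\CC$ and $\phi$ a smooth $(r,r)$-form, put
\[
 \langle W\otimes f,\phi\rangle=\int_W\log|f|\;\phi ,
\]
and extend linearly. We have
$\langle h_*Z,\phi\rangle=\langle Z,h^*\phi\rangle$. If $\phi$ is closed, it
pairs to zero with every tame symbol. This consequence of Stokes' theorem is
what makes Beilinson's real regulator well defined \cite{Be}.

Let $J$ be a Jacobian of dimension $g$. By \cite{Bea} and \cite{DM},
\[
 CH^k(J,1)=\bigoplus_{s=2k-2g}^{2k}CH^k(J,1)_s ,
\]
where $n_*$ acts on the summand of index $s$ as $n^{2g-2k+s}$. For $k=g$ the
projector onto this summand is
\begin{equation}\label{eq:proj}
 \pi_s=\prod_{0\leq j\leq 2g,\ j\neq s}\frac{2_*-2^j}{2^s-2^j}.
\end{equation}
This formula also defines $\pi_s$ on chains.

Let $\Theta$ be a symmetric theta divisor. K\"unnemann's hard Lefschetz
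theorem \cite{Ku} says that $\Theta^{g-s}$ maps $CH^s(J,1)_s$ isomorphically
onto $CH^g(J,1)_s$ for $0\leq s\leq g$. This map factors through
$CH^k(J,1)_s$ when $s\leq k\leq g$, and intersection with $\Theta$ preserves
decomposable classes. Hence there are surjections
\begin{equation}\label{eq:lef}
 \Theta^{g-k}\colon CH^k_{\ind}(J,1)_s\twoheadrightarrow CH^g_{\ind}(J,1)_s,
 \qquad 0\leq s\leq k\leq g .
\end{equation}
So uncountability need only be proved for $k=g$.

\subsection{Positivity of the regulator of $K$}\label{subsec:pos}

Let $C$ be a hyperelliptic curve of genus $g\geq2$ with two distinct
Weierstrass points $w_1,w_2$. We write it as
\[
 y^2=x(x-\lambda_1)\cdots(x-\lambda_{2g}),\qquad x(w_1)=0,\quad x(w_2)=\infty .
\]
For a generic hyperelliptic curve the $\lambda_i$ can be taken algebraically
independent. Embed $C$ in $J$ with $w_1$ as origin, so that $w_2$ becomes a
point $\epsilon$ of order two. Let $f=cx$ with $c\in\CC^*$, and let
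$\Gamma=C\otimes f$. The boundary of $\Gamma$ is $2[0]-2[\epsilon]$, so
\[
 K=([0]+[\epsilon])*\Gamma
\]
is a cycle. This is Collino's cycle. Its class in $CH^g_{\ind}(J,1)$ does not
depend on $c$.

We identify holomorphic $1$-forms on $C$ with invariant forms on $J$, and use
the inner product
$(\omega,\omega')=\sqrt{-1}\int_C\omega\wedge\overline{\omega'}$. Put
\[
 \omega_1=dx/y,\qquad \omega_2=f\omega_1 ,
\]
and \emph{choose $c$ so that $\omega_1$ and $\omega_2$ have the same norm}.
They need not be orthogonal. Let $\omega_3,\dots,\omega_g$ be an orthonormal
basis of the orthogonal complement of their span. For $0\leq m\leq g-2$
define forms on $J$ by
\[
 \tau=\sqrt{-1}\,(\omega_2\wedge\bar\omega_2-\omega_1\wedge\bar\omega_1),
 \qquad
 \alpha=\tau\wedge\omega_3\wedge\dots\wedge\omega_{m+2}.
\]

\begin{lem}\label{lem:pos}
We have $\langle K,\tau\rangle>0$, and the $(m+1,1)$-form $\alpha$ is
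primitive with respect to $\Theta$.
\end{lem}

\begin{proof}
Since $\tau$ is invariant under translation,
\[
 \langle K,\tau\rangle
 =2\int_C(|f|^2-1)\log|f|\cdot\sqrt{-1}\,\omega_1\wedge\bar\omega_1 .
\]
This is positive because $|f|^2-1$ and $\log|f|$ have the same sign.

The adjoint $\Lambda$ of the Lefschetz operator sends a product of invariant
$1$-forms to the signed sum of its contractions. Up to a fixed constant, the
contraction of $\omega$ with $\overline{\omega'}$ is $(\omega,\omega')$. In
$\Lambda\alpha$ the terms contracting some $\omega_j$ with $j\geq3$ vanish by
orthogonality. The other two cancel, because
$(\omega_1,\omega_1)=(\omega_2,\omega_2)$.
\end{proof}

\subsection{A criterion for sums of translates}

In the rest of this section $C$ is generic hyperelliptic and
$1\leq m\leq g-2$. The density of the monodromy group used in the next lemma
is well known \cite{AC}; we include the short verification.

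\begin{lem}\label{lem:mono}
Let $S$ be smooth and projective of dimension $m$, and let
$\mathcal W\subset S\times J$ be a subvariety of dimension $m+1$. Then
$\mathcal W_*\colon H^{m+2}(J,\CC)\to H^m(S,\CC)$ vanishes on the primitive
part $P$.
\end{lem}

\begin{proof}
Let $B$ be the space of parameters $(\lambda_i)$, and let $H=H^1(C,\CC)$.
Join $\lambda_0=0,\lambda_1,\dots,\lambda_{2g}$ by a simple chain of arcs.
The loops over these arcs give a basis $\delta_1,\dots,\delta_{2g}$ of $H$,
with $\delta_i\cdot\delta_j\neq0$ exactly when $|i-j|=1$. Moving $\lambda_j$
around $\lambda_{j-1}$ acts by the square of the transvection in $\delta_j$.
So the Lie algebra of the Zariski closure of the monodromy group contains the
elements $\delta_j^2$ of $\mathfrak{sp}(H)=\mathrm{Sym}^2H$. For $i\leq j$
the bracket $[\delta_i\delta_j,\delta_{j+1}^2]$ is a non-zero multiple of
$\delta_i\delta_{j+1}$, so this Lie algebra is all of $\mathfrak{sp}(H)$.
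Since $P$ is an irreducible representation of $\mathfrak{sp}(H)$, every
subgroup of finite index in $\pi_1(B)$ acts irreducibly on it.

As $C$ is generic, $S$ and $\mathcal W$ spread out over a smooth connected
variety $B'$ dominating $B$. The kernel of $\mathcal W_*$ on $P$ is stable
under $\pi_1(B')$, whose image in $\pi_1(B)$ has finite index. This kernel
contains $H^{m+2,0}(J)\neq0$, because $\mathcal W_*$ has Hodge type
$(-1,-1)$. It is therefore all of $P$.
\end{proof}

Suppose that a class $Z_I\in CH^g(J,1)$ is given for each subset
$I\subset\{1,\dots,m\}$, and let $F$ be a field of definition for $C$ and the
$Z_I$. For $T=(t_1,\dots,t_m)\in C^m$ put
\begin{equation}\label{eq:ZT}
 Z(T)=\sum_I Z_I*\Big[\sum_{i\in I}t_i\Big].
\end{equation}
We call $Z_{\{1,\dots,m\}}$ the \emph{leading coefficient}.

\begin{prop}\label{prop:key}
Assume that the leading coefficient has non-zero pairing with $\tau$.
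\begin{enumerate}
\item[(i)] If $T$ is generic over $F$, then $\pi_{m+2}Z(T)$ is
indecomposable, and hence so is $Z(T)$.
\item[(ii)] If $t_1,\dots,t_{m-1}$ are kept fixed and $t_m$ varies, with $T$
generic over $F$, then $\pi_{m+2}Z(T)$ takes uncountably many values in
$CH^g_{\ind}(J,1)_{m+2}$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Suppose that $\pi_{m+2}Z(T)=\sum_j n_j\,W_j\otimes c_j$ in $CH^g(J,1)$,
with $n_j\in\QQ$ and $c_j\in\CC^*$. This relation is defined over a smooth
finitely generated algebra over $\overline{F(T)}$. Restricting to a closed
point, we get such a relation over a finite extension of $F(T)=F(C^m)$. This
extension is the function field of a smooth projective variety $S$ with a
generically finite map $h\colon S\to C^m$. Taking closures and extending
scalars from $F$ to $\CC$, we obtain an equation of $(m+1)$-chains on
$S\times J$:
\begin{equation}\label{eq:spread}
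 \pi_{m+2}\mathcal Z=\sum_j n_j\,\mathcal W_j\otimes c_j
 +(\text{tame symbols})+\mathcal V .
\end{equation}
Here $\mathcal Z$ is the sum of the chains $S\times Z_I$, each translated by
the map $\sum_{i\in I}t_i\colon S\to J$. The $\mathcal W_j$ dominate $S$, the
$c_j$ are rational functions on $S$, and $\mathcal V$ lies over a proper
closed subset of $S$. We pair \eqref{eq:spread} with the closed
$(m+1,m+1)$-form
\[
 \phi=\alpha\wedge\bar\beta,\qquad
 \beta=h^*\big(\omega_3(t_1)\wedge\dots\wedge\omega_{m+2}(t_m)\big).
\]

\emph{The right side gives zero.} This is clear for the tame symbols. It
holds for $\mathcal V$ because $\bar\beta$ vanishes on subvarieties of $S$ of
dimension less than $m$. The direct image on $S$ of the current
$\alpha\wedge[\mathcal W_j]$ is closed of type $(m,0)$, so it is a
holomorphic form. Its cohomology class is zero by Lemmas \ref{lem:pos} and
\ref{lem:mono}, so the form itself is zero. Thus
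$\int_{\mathcal W_j}\rho\,\phi=0$ for every smooth function $\rho$ on $S$.
Take for $\rho$ the product of $\log|c_j|$ with a cut-off function vanishing
near $\dv(c_j)$. As the cut-off tends to $1$, dominated convergence gives
$\int_{\mathcal W_j}\log|c_j|\,\phi=0$.

\emph{The left side does not give zero.} Multiplication by $2$ on $J$ pulls
$\alpha$ back to $2^{m+2}\alpha$. By \eqref{eq:proj}, therefore,
$\langle\pi_{m+2}\mathcal Z,\phi\rangle=\langle\mathcal Z,\phi\rangle$. Up to
the factor $\deg h$ we may compute this with $S=C^m$. Translation by
$\sum_{i\in I}t_i$ pulls $\omega_j$ back to
$\omega_j+\sum_{i\in I}\omega_j(t_i)$. Expand the pull-back of $\phi$
accordingly and apply Fubini's theorem on $C^m\times Z_I$. A term can
contribute only if, for each $i$, the factor $\bar\omega_{i+2}(t_i)$ of
$\bar\beta$ is matched by a factor $\omega_j(t_i)$ coming from $\alpha$. By
orthogonality we must have $j=i+2$. Hence $I=\{1,\dots,m\}$, and the
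remaining factor is $\tau$. So $\langle\mathcal Z,\phi\rangle$ is a non-zero
multiple of $\langle Z_{\{1,\dots,m\}},\tau\rangle\neq0$, a contradiction.

(ii) Choose uncountably many points of $C$ whose $x$-coordinates are
algebraically independent over $F(t_1,\dots,t_{m-1})$. For two of them,
$t\neq t'$, consider
\[
 Z(t_1,\dots,t_{m-1},t)-Z(t_1,\dots,t_{m-1},t').
\]
This is a sum of the form \eqref{eq:ZT} at the point
$(t_1,\dots,t_{m-1},t)$. Its coefficients are defined over
$\overline{F(t')}$, and its leading coefficient is unchanged. The point is
generic over $\overline{F(t')}$, so (i) applies to the difference.
\end{proof}

\subsection{The hyperelliptic theorem}

For $P=(p_1,\dots,p_m)$ and $T$ in $C^m$, let
\[
 K_P(T)=K*([t_1-p_1]-[0])*\dots*([t_m-p_m]-[0]).
\]

\begin{thm}[{\cite[Theorem 1.2]{CF}}]\label{thm:hyp}
Let $C$ be generic hyperelliptic, let $1\leq m\leq g-2$, and fix
$P\in C^m$. For $T$ generic over a field of definition of $C$, $K$ and $P$,
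the cycles $K_P(T)$ are indecomposable, and they give uncountably many
elements of $CH^g_{\ind}(J,1)$. The groups $CH^k_{\ind}(J,1)_s$ with
$3\leq s\leq k\leq g$ are all uncountable.
\end{thm}

\begin{proof}
The cycle $K_P(T)$ has the form \eqref{eq:ZT}, and its leading coefficient is
a translate of $K$. By Lemma \ref{lem:pos}, Proposition \ref{prop:key}
applies. For the last assertion take $m=s-2$ and use \eqref{eq:lef}.
\end{proof}

\section{Specialization of decomposable cycles}\label{sec:sp}

Let $R=\CC[[u]]$ and $L=\CC((u))$. Let $\mathcal C$ be a smooth projective
curve over $R$ with Jacobian $\mathcal J$, and denote the special fibres by
$C_0$ and $J_0$. Call a chain $Z$ on $\mathcal J_L$ \emph{regular} if it is a
rational combination of chains $\psi_*(\mathcal C_L\otimes f)$, where
$\psi\colon\mathcal C\to\mathcal J$ is an $R$-morphism and $f$ has order zero
along $C_0$. Restricting each $\psi$ and $f$ to $C_0$ gives a chain $Z_0$ on
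$J_0$. The operators $\pi_s$, and translations by sections of $\mathcal J$,
preserve regular chains and commute with $Z\mapsto Z_0$.

We use the following standard facts (\cite[\S 49]{EKM}; see also
\cite[\S\S 3--4]{Ro}). On an excellent scheme of finite dimension, the Milnor
$K$-groups of the residue fields form a complex under the residue maps. The
differential commutes with proper push-forward and, up to sign, with
multiplication by a global unit. Chains are the terms of this complex given
by $K_1$; the differentials leaving and entering them are the boundary and
the tame symbol.

\begin{prop}\label{prop:sp}
If a regular cycle $Z$ is decomposable over $\bar L$, then $Z_0$ is a
decomposable cycle.
\end{prop}

\begin{proof}
Every finite extension of $L$ is obtained by extracting a root of $u$, which
does not change $Z_0$. So we may assume that $Z$ is decomposable over $L$.

Let $\partial$ be the part of the differential on $\mathcal J$ which goes
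from the generic fibre to the special fibre. It anticommutes with the
differentials of the two fibres. Hence $\spe(\xi)=\partial(\{u\}\cdot\xi)$
sends cycles to cycles and tame symbols to tame symbols. Explicitly,
$\spe(W\otimes f)$ is the push-forward of $\sum_V V\otimes\partial_V\{u,f\}$,
where $V$ runs over the components of the special fibre of the normalized
closure of $W$. If $f$ has order zero along $V$, then
$\partial_V\{u,f\}=(f|_V)^{\mathrm{ord}_V(u)}$. Since $\spe$ commutes with
each $\psi_*$, we get $\spe(Z)=Z_0$.

Now write a constant $c\in L^*$ as $u^nv$ with $v\in R^*$. Then
$\{u,c\}=\{u,(-1)^nv\}$, so $\partial_V\{u,c\}$ is a power of the constant
$(-1)^nv(0)$. Thus $\spe(W\otimes c)$ is decomposable.
\end{proof}

We pass from $\bar L$ to $\CC$ in the usual way. Let $Y$ be an irreducible
$\Qbar$-variety carrying a family of smooth curves, possibly with marked
points. Let $y\in Y(\CC)$ be generic and let $y_0\in Y(\CC)$ be arbitrary.
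Join them by an irreducible curve, normalize it, and complete at a point over
$y_0$. This gives a map $\operatorname{Spec}R\to Y$ which embeds $\Qbar(Y)$
in $L$, while $y$ embeds $\Qbar(Y)$ in $\CC$. The fields $\bar L$ and $\CC$
are algebraically closed of the same transcendence degree over $\Qbar(Y)$,
so they are isomorphic over it. We obtain a pointed curve $\mathcal C$ over
$R$ whose special fibre is $C_{y_0}$ and whose fibre over $\bar L\cong\CC$ is
$C_y$. We call it a \emph{degeneration of $y$ to $y_0$}. The isomorphism
$\bar L\cong\CC$ identifies the higher Chow groups of the Jacobians, together
with their gradings and their decomposable parts.

\section{The generic $4$-configuration}\label{sec:four}

\subsection{The cycle}

Let $C$ have genus $g\geq3$, and let $D=a_1+a_2-b_1-b_2$ be a divisor whose
class $\epsilon$ has order two. Choose $f$ with $\dv(f)=2D$, embed $C$ in $J$
with $a_1$ as origin, and put $\Gamma=C\otimes f$. The $4$-configuration is
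\begin{equation}\label{eq:four}
 Z_D=([0]+[\epsilon])*\big([a_2]*(-1)_*\Gamma-\Gamma\big).
\end{equation}
It is a cycle, because $z\mapsto a_2-z$ exchanges $a_1$ and $a_2$ and sends
$b_1,b_2$ to $b_2+\epsilon$, $b_1+\epsilon$. Its translate by $2a_1+a_2$ is
the cycle on $Pic^3(C)$ defined in \cite[\S 3.1]{CF}. Rescaling $f$ changes
$Z_D$ by a decomposable cycle. Reordering the points, or replacing $D$ by
$-D$, changes it by a translation and a sign.

\subsection{The parameter space}

As in \cite{CF}, let $H_g$ be the Hurwitz scheme of connected covers
$C\to\PP^1$ of degree $4$ with $2g+2$ simple branch points and two further
branch points of type $(2,2)$. It is \'etale over the space of sets of $2g+4$
distinct points of $\PP^1$. The monodromy group of such a cover is transitive
and contains a transposition, so it is $\Sigma_4$ or a dihedral group of
order $8$. Only in the second case does the cover have a non-trivial
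automorphism. Let $H'_g$ be the open and closed part where the group is
$\Sigma_4$. Writing the two special fibres as $2a_1+2a_2$ and $2b_1+2b_2$
gives a divisor $D$ with $2D\sim0$.

The class of $D$ is non-zero exactly on $H'_g$. Indeed, if $D\sim0$ then $f$
is a square, so the monodromy is imprimitive. Conversely, the transpositions
in a dihedral group preserve each of its two blocks. In that case $f$ factors
through a double cover of $\PP^1$ branched only over $0$ and $\infty$, so $f$
is a square.

The next lemma is part of \cite[Proposition 3.2]{CF}; see \cite{CDGK} for a
closely related result on Prym curves.

\begin{lem}\label{lem:irr}
$H'_g$ is irreducible.
\end{lem}

\begin{proof}
We must show that the monodromy tuples form one orbit under simultaneous
conjugation and braid moves \cite[\S 1]{Fu}. All entries are involutions, so
a braid move exchanges two neighbours and conjugates one of them, at our
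choice, by the other.

Bring a tuple to the form $(s_1,\dots,s_N,v,v')$, where $N=2g+2$, the $s_i$
are transpositions, and $v,v'$ lie in the Klein group $V$. The images of the
$s_i$ in $\Sigma_4/V=\Sigma_3$ are transpositions which generate $\Sigma_3$
and have product $1$. By Clebsch's normal form for simple covers
\cite[\S 1]{Fu}, we may assume that they are
$(\sigma,\sigma,\rho,\dots,\rho)$ with $\sigma\neq\rho$. Exactly two
transpositions lie over $\sigma$. Their product is the element
$v_\sigma\in V\setminus\{1\}$ fixed by $\sigma$, and conjugation by either of
the other two elements of $V\setminus\{1\}$ exchanges them. The same holds
for $\rho$, and $v_\rho\neq v_\sigma$.

Move $v$ to the place just after $s_2$, leaving the $s_i$ unchanged. When
$v\neq v_\sigma$ we can \emph{twist}: exchange $s_2$ and $v$ twice,
conjugating first $s_2$ and then $v$. This changes both of them. Twisting if
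$v=v_\rho$, we get $v\neq v_\rho$. Now move $v$ to the right past
$s_3,\dots,s_N$. It stays different from $v_\rho$, so at each step we may
keep $s_i$ or replace it by the other transposition over $\rho$. We can thus
make $s_3=\dots=s_N$. Return $v$ to the place after $s_2$ without changing
these entries. Since $N$ is even, the product relation reads
$s_1s_2vv'=1$. If $s_1\neq s_2$, then $vv'=v_\sigma$, so $v\neq v_\sigma$ and
a twist makes $s_1=s_2$.

Moving $v$ back to the right, we reach a tuple $(s,s,r,\dots,r,v,v)$. The
pair $(v,v)$ can pass a neighbour either without any change or by being
conjugated by it. Since $\langle s,r\rangle$ is transitive on
$V\setminus\{1\}$, we may give $v$ any value. Finally, all pairs $(s,r)$ of
non-commuting transpositions are conjugate in $\Sigma_4$.
\end{proof}

Let $M$ be the irreducible moduli space over $\Qbar$ of curves of genus $g$
with symplectic level $3$ structure. In the fourth fibre power of the
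universal curve, consider the closed locus of points $(C;a_1,a_2,b_1,b_2)$
for which the class of $D$ has order exactly two. Fix a generic hyperelliptic
curve $C_0$, and a point $t\in C_0$ generic over a field of definition of
$C_0$ and $K$. Let $Y$ be an irreducible component of the locus which passes
through
\[
 y_0=(C_0;\,w_1,t,w_2,t).
\]

\begin{lem}\label{lem:dim}
A generic point of $H'_g$, with its four points suitably labelled, comes from
a generic point of $Y$.
\end{lem}

\begin{proof}
The points of order two form a smooth subvariety of codimension $g$ in the
universal Jacobian. Hence $\dim Y\geq(3g-3)+4-g=2g+1$. If some $a_i$ equals
some $b_j$, then $C$ is hyperelliptic and the other two points are
Weierstrass points. Such data depend on only $2g$ parameters. So at a general
point of $Y$ the function $f$ has degree $4$.

The ramification divisor of $f$ has degree $2g+6$, of which at least $4$ lies
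over $0$ and $\infty$. There are thus at most $2g+2$ other branch points.
Taken up to a common scalar, they determine the point of $Y$ up to finitely
many choices. It follows that $\dim Y=2g+1$, that there are exactly $2g+2$
other branch points, and that $f\in H_g$. As $D\not\sim0$, we have
$f\in H'_g$. Composing these covers with automorphisms of $\PP^1$ gives a
family of dimension $2g+4$. It is dense in $H'_g$ by Lemma \ref{lem:irr}.
\end{proof}

\subsection{Indecomposability}

\begin{thm}[{\cite[Theorem 3.1]{CF}}]\label{thm:four}
Let $g\geq3$, and let $(C,D)$ come from a generic point of $H'_g$. Then $Z_D$
is indecomposable, and the groups $CH^k_{\ind}(J,1)_s$ with
$4\leq s\leq k\leq g$ are all uncountable.
\end{thm}

\begin{proof}
By Lemma \ref{lem:dim} there is a degeneration $\mathcal C$ of $(C,D)$ to
$y_0$. Multiply $f$ by an element of $L^*$ so that it has order zero along
$C_0$. Its restriction to $C_0$ has divisor $2w_1-2w_2$, and we may take it
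to be the function of Section \ref{subsec:pos}. The hyperelliptic involution
fixes this function and is induced by $-1$ on $J_0$, so
$(-1)_*\Gamma_0=\Gamma_0$. By \eqref{eq:four}, $Z_D$ is a regular cycle with
\[
 (Z_D)_0=K*([t]-[0]).
\]
It is indecomposable by Propositions \ref{prop:key}(i) and \ref{prop:sp}.

Now let $4\leq s\leq g$ and $m=s-2\geq2$. By Hensel's lemma, any points
$t_2,\dots,t_m$ of $C_0$ lift to sections $\tilde t_i$ of $\mathcal C$. The
regular cycle $Z_D*[\tilde t_2+\dots+\tilde t_m]$ specializes to
\[
 K*([t]-[0])*[t_2+\dots+t_m].
\]
This has the form \eqref{eq:ZT}, with $t_1=t$ and leading coefficient $K$. By
Proposition \ref{prop:key}(ii), its image under $\pi_s$ takes uncountably
many values modulo decomposable cycles as $t_m$ varies. Proposition
\ref{prop:sp}, applied to differences, shows that $CH^g_{\ind}(J,1)_s$ is
uncountable. We conclude by \eqref{eq:lef}.
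\end{proof}

\section{Generic curves of arbitrary genus}\label{sec:all}

It is proposed in \cite[\S 4]{CF} to treat higher genus by using divisors of
order two with more points. Newton's identities provide a cycle for which the
specialization can be computed by hand.

\begin{thm}\label{thm:all}
If $C$ is a generic curve of genus $g\geq3$, then $CH^g_{\ind}(J,1)_g$ is
uncountable.
\end{thm}

\begin{proof}
Using the moduli space $M$, take a degeneration $\mathcal C$ of $C$ to the
generic hyperelliptic curve $C_0$. Embed $\mathcal C$ in $\mathcal J$ by a
section through $w_1$, and extend $\epsilon\in J_0$ to a section of order
two. Let $m=g-2$, and let $T\in C_0^m$ be generic over a field of definition
of $C_0$ and $\Gamma_0$, the chain $\Gamma$ of Section \ref{subsec:pos}.

The $g$ points $w_1,w_2,t_1,\dots,t_m$ have distinct images in $\PP^1$, so no
non-zero holomorphic form on $C_0$ vanishes at all of them. Hence the map
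\[
 \mathcal C^{g-1}\times_R\mathcal C^{g-1}\to\mathcal J,\qquad
 (a,b)\mapsto\sum a_i-\sum b_i ,
\]
is smooth at $(w_1,t_1,\dots,t_m;\,w_2,t_1,\dots,t_m)$. By Hensel's lemma
this point lifts to sections with $\sum a_i-\sum b_i=\epsilon$. Choose $f$
with divisor $2\sum a_i-2\sum b_i$, normalized as in the proof of Theorem
\ref{thm:four}, and put $\Gamma=\mathcal C_L\otimes f$. The boundary of
$j_*\Gamma$ is $2(p_j(a)-p_j(b))$, where $p_j(a)=\sum_i[a_i]^{*j}$ is the
$j$-th power sum in the group ring $\QQ[\mathcal J(R)]$.

Let $E(p_1,\dots,p_g)$ be the polynomial which expresses the elementary
symmetric function $e_g$ in terms of power sums. Choose polynomials $c_j$
with
\[
 E(p)-E(q)=\sum_{j=1}^g c_j(p,q)\,(p_j-q_j).
\]
From $\sum_n e_nz^n=\exp\big(\sum_j(-1)^{j-1}p_jz^j/j\big)$ we get
\[
 c_j(p,p)=\frac{\partial E}{\partial p_j}=\frac{(-1)^{j-1}}{j}\,e_{g-j}.
\]
Since $e_g$ vanishes in $g-1$ variables, $E(p(a))=E(p(b))=0$. Therefore
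\[
 Z=([0]+[\epsilon])*\sum_{j=1}^g c_j(p(a),p(b))*j_*\Gamma
\]
is a regular cycle.

On the special fibre, $K_j=([0]+[\epsilon])*j_*\Gamma_0$ is a cycle fixed by
translation by $\epsilon$, and
$\langle K_j,\tau\rangle=j^2\langle K,\tau\rangle$. Moreover $p_j(a)$ and
$p_j(b)$ become congruent there modulo $[\epsilon]-[0]$. Hence
\[
 Z_0=\sum_{j=1}^g\frac{(-1)^{j-1}}{j}\;
 e_{g-j}\big([0],[t_1],\dots,[t_m]\big)*K_j .
\]
This has the form \eqref{eq:ZT}. Its leading coefficient is $K_1-\frac12K_2$,
whose pairing with $\tau$ is $-\langle K,\tau\rangle\neq0$. By Propositions
\ref{prop:key}(ii) and \ref{prop:sp}, the cycles $\pi_gZ$ give uncountably
many elements of $CH^g_{\ind}(J,1)_g$ as $t_m$ varies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} N.~A'Campo, \emph{Tresses, monodromie et le groupe
symplectique}, Comment. Math. Helv. \textbf{54} (1979), 318--327.

\bibitem{dA} P.~L. del Angel, C.~Doran, J.~Iyer, M.~Kerr, J.~D. Lewis,
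S.~M\"uller-Stach and D.~Patel, \emph{Specialization of cycles and the
$K$-theory elevator}, arXiv:1704.04779.

\bibitem{Bea} A.~Beauville, \emph{Sur l'anneau de Chow d'une vari\'et\'e
ab\'elienne}, Math. Ann. \textbf{273} (1986), 647--651.

\bibitem{Be} A.~Beilinson, \emph{Higher regulators and values of
$L$-functions}, J. Soviet Math. \textbf{30} (1985), 2036--2070.

\bibitem{BS} S.~Bloch and V.~Srinivas, \emph{Remarks on correspondences and
algebraic cycles}, Amer. J. Math. \textbf{105} (1983), 1235--1253.

\bibitem{CDGK} C.~Ciliberto, T.~Dedieu, C.~Galati and A.~L. Knutsen,
\emph{On the locus of Prym curves where the Prym-canonical map is not an
embedding}, arXiv:1903.05702.

\bibitem{Co1} A.~Collino, \emph{Griffiths' infinitesimal invariant and higher
$K$-theory on hyperelliptic Jacobians}, J. Algebraic Geom. \textbf{6} (1997),
393--415.

\bibitem{Co2} A.~Collino, \emph{Indecomposable higher Chow cycles on low
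dimensional Jacobians}, arXiv:math/9909062.

\bibitem{CF} A.~Collino and N.~Fakhruddin, \emph{Indecomposable higher Chow
cycles on Jacobians}, arXiv:math/0005171. Statement numbers refer to the
arXiv version.

\bibitem{DM} C.~Deninger and J.~Murre, \emph{Motivic decomposition of abelian
schemes and the Fourier transform}, J. Reine Angew. Math. \textbf{422}
(1991), 201--219.

\bibitem{EKM} R.~Elman, N.~Karpenko and A.~Merkurjev, \emph{The algebraic and
geometric theory of quadratic forms}, Amer. Math. Soc. Colloq. Publ.
\textbf{56}, 2008.

\bibitem{Fu} W.~Fulton, \emph{Hurwitz schemes and irreducibility of moduli of
algebraic curves}, Ann. of Math. \textbf{90} (1969), 542--575.

\bibitem{KL} M.~Kerr and J.~D. Lewis, \emph{The Abel--Jacobi map for higher
Chow groups, II}, arXiv:math/0611333.

\bibitem{Ku} K.~K\"unnemann, \emph{A Lefschetz decomposition for Chow motives
of abelian schemes}, Invent. Math. \textbf{113} (1993), 85--102.

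\bibitem{Le} J.~D. Lewis, \emph{A note on indecomposable motivic cohomology
classes}, J. Reine Angew. Math. \textbf{485} (1997), 161--172.

\bibitem{RS} A.~Rosenschon and M.~Saito, \emph{Cycle map for strictly
decomposable cycles}, arXiv:math/0104079.

\bibitem{Ro} M.~Rost, \emph{Chow groups with coefficients}, Doc. Math.
\textbf{1} (1996), 319--393.

\end{thebibliography}

\end{document}
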